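\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BK}{\mathbb{K}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fosp}{\mathfrak{osp}}
\newcommand{\fgosp}{\mathfrak{gosp}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\ve}{\varepsilon}
\newcommand{\tve}{\tilde{\varepsilon}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\DrJ}{\mathrm{DJ}}
\newcommand{\qb}[2]{[\![#1,#2]\!]}

\title{Orthosymplectic quantum groups via the classical limit}
\author{Claude}
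\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B37, 81R10}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hong and Tsymbaliuk that identifies the Drinfeld--Jimbo and RLL realizations of extended orthosymplectic quantum supergroups. It covers every parity sequence, the formulas for root vectors, and the compatibility of pairings. One dimension count at $q=1$, common to all types, replaces the verification of the Serre relations and of surjectivity.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Summary}

A quantum group of classical type has two standard presentations. The Drinfeld--Jimbo presentation uses Chevalley generators and Serre relations. The presentation of \cite{frt} uses two triangular matrices $L^\pm$ and quadratic relations governed by an $R$-matrix. For $\gl_n$, the two were identified in \cite{df}. Uniform results for simple Lie algebras were obtained in \cite{grw} over $\BC[[\hbar]]$ and in \cite{rw} over $\mathbb{Q}(q)$.

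For Lie superalgebras, the Drinfeld--Jimbo presentation contains further Serre relations, which vary with the Dynkin diagram and have degree up to seven in the orthosymplectic case \cite{y}. Hong and Tsymbaliuk \cite[\S5.4]{ht2} constructed, for every parity sequence, a Hopf superalgebra isomorphism
\[
 \xi\colon\ U_q(\fgosp(V))^{\mathcal F}\longrightarrow U(R),
\]
computed it on root vectors, and showed that it preserves the pairings of the Borel subalgebras. To prove that $\xi$ is well defined and surjective, they derive $55$ identities from the RLL relations, treating types $B$, $C$, $D$ separately \cite[\S5.3]{ht2}.

In this note we prove the same theorem without checking any Serre relation. Let $A^+$ be the algebra generated by the unipotent Gauss factor of $L^+$, and let $\fn^+\subset\fosp(V)$ be the subalgebra of strictly upper triangular matrices. We set $q=1$ in two ways.
\begin{itemize}
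\item Without rescaling, the Gauss factor becomes an orthosymplectic matrix with supercommuting entries. This bounds the graded dimension of $A^+$ from above by that of $S(\fn^+)$.
\item After division by $q-q^{-1}$, its entries at the simple roots act on the tensor powers of $V$, through the pairing, as classical Chevalley generators. This bounds the rank of the pairing, on the subalgebra they generate, from below by the graded dimension of $U(\fn^+)$.
\end{itemize}
The bounds agree. Hence these entries generate $A^+$, and the pairing has no kernel on $A^+$. The Serre relations lie in the kernel of the pairing, so they hold in $A^+$.

We quote two results on quantum supergroups: the Yang--Baxter equation for $R$ \cite{ht1}, and Yamane's structure theorem for the Drinfeld--Jimbo algebra (Theorem~\ref{thm:yamane}). Neither concerns $U(R)$, and both are also inputs to \cite{ht2}. We use the definitions of \cite{ht2}, but none of its results. We need no quantum PBW basis, universal $R$-matrix, or cocycle twist of $U(R)$.

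Several ideas come from earlier work. The pairing defined by $R$, and the reading of the mixed RLL relation as the cross relation of a double, are standard \cite{frt,maj}. We follow \cite{ht2} in deducing injectivity from the pairing and in assembling $\xi$ from its Borel halves. That $L$-operators become functions on a group at $q=1$ is explained in \cite{gav}, building on \cite{dp}; see also \cite[\S1.3]{rw}. The closest precedent for our method is \cite{grw}, which also reduces to a classical limit and extracts the Casimir tensor from the RLL relations (\S3.4 there). That argument uses complete reducibility of $\gl(V)$, which can fail in the super case. Tensor powers of $V$ are used in \cite{rw} to derive the ordinary $q$-Serre relations.

\subsection{Outline}
\begin{itemize}
\item Section~\ref{sec:DJ} fixes conventions and recalls the Drinfeld--Jimbo realization.
\item Section~\ref{sec:RLL} introduces $U(R)$, its two halves, and their pairing.
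\item Section~\ref{sec:limit} proves the two bounds, Propositions~\ref{prop:upper} and~\ref{prop:lower}.
\item Section~\ref{sec:main} proves the main result, Theorem~\ref{thm:main}, and its general linear analogue.
\end{itemize}

\section{Orthosymplectic Lie superalgebras and quantum supergroups}\label{sec:DJ}

\subsection{Superbialgebras and skew-pairings}\label{ssec:skew}

Tensor products obey the Koszul sign rule, and morphisms are even. Even linear maps from a supercoalgebra to a superalgebra form an algebra under convolution, which we write as juxtaposition. On a tensor product of supercoalgebras, subscripts indicate the factors to which a map is applied, and the counit is applied to the others. A scalar-valued map commutes with any map on disjoint factors.

A \emph{skew-pairing} of superbialgebras $B^+,B^-$ is an even bilinear form $\sigma$ with $\sigma(1,\cdot)=\epsilon$, $\sigma(\cdot,1)=\epsilon$, and
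\begin{equation}\label{eq:skew}
 \sigma(xx',y)=\sum(-1)^{|x'||y_1|}\sigma(x,y_1)\sigma(x',y_2),\qquad
 \sigma(x,yy')=\sum\sigma(x_1,y')\sigma(x_2,y).
\end{equation}
Thus $\sigma$ pulls back to $\sigma_{13}\sigma_{23}$ along the multiplication of $B^+$, and to $\sigma_{13}\sigma_{12}$ along that of $B^-$. A skew-pairing is determined by its values on subcoalgebras $C^\pm$ that generate $B^\pm$. If $B^\pm$ are the tensor algebras of $C^\pm$, then these values can be any even form: on $(C^+)^{\otimes m}\otimes(C^-)^{\otimes n}$, take $\prod_{i=1}^m(\sigma_{i,m+n}\cdots\sigma_{i,m+1})$.

From the theory of doubles we need only the following standard fact.

\begin{Lemma}\label{lem:cross}
Let $\iota^\pm$ be morphisms from $B^\pm$ to a common superalgebra, and let $C^\pm$ be subcoalgebras that generate $B^\pm$. If the \emph{cross relation}
\begin{equation}\label{eq:cross}
 \sigma_{12}\,\iota^+_1\iota^-_2=\iota^-_2\iota^+_1\,\sigma_{12}
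\end{equation}
holds on $C^+\otimes C^-$, then it holds on $B^+\otimes B^-$.
\end{Lemma}

\begin{proof}
It holds on $1\otimes B^-$ and on $B^+\otimes1$. Suppose it holds on $C\otimes C''$ and $C'\otimes C''$, for subcoalgebras $C,C',C''$. Then on $C\otimes C'\otimes C''$ we have
\[
 \sigma_{13}\sigma_{23}\,\iota^+_1\iota^+_2\iota^-_3
 =\sigma_{13}\,\iota^+_1\iota^-_3\iota^+_2\,\sigma_{23}
 =\iota^-_3\iota^+_1\iota^+_2\,\sigma_{13}\sigma_{23},
\]
so it holds on $CC'\otimes C''$. Products in the second argument are handled by
\[
 \sigma_{13}\sigma_{12}\,\iota^+_1\iota^-_2\iota^-_3
 =\iota^-_2\,\sigma_{13}\,\iota^+_1\iota^-_3\,\sigma_{12}
 =\iota^-_2\iota^-_3\iota^+_1\,\sigma_{13}\sigma_{12}.\qedhere
\]
\end{proof}

\subsection{Orthosymplectic Lie superalgebras}

Let $V$ be a complex superspace with a homogeneous basis $v_1,\dots,v_N$, where $N\ge3$.\footnote{This is the range of \cite{ht1}. The only smaller case with a root is $\mathfrak{sp}_2$. There \eqref{eq:R} is a multiple of the $\gl_2$ $R$-matrix with parameter $q^{-2}$, and our proof applies unchanged.} Put
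\[
 s=\lfloor N/2\rfloor,\qquad i'=N+1-i,\qquad \bar i=|v_i|,\qquad p_{ij}=\bar i+\bar j.
\]
We assume that $\overline{i'}=\bar i$, and that $v_{s+1}$ is even if $N$ is odd. Fix signs $\vartheta_i$ with $\vartheta_i=1$ for even $v_i$ and $\vartheta_i\vartheta_{i'}=(-1)^{\bar i}$. The Lie superalgebra $\fosp(V)$ is spanned by
\[
 X_{ij}=E_{ij}+\theta_{ij}E_{j'i'},\qquad\text{where}\quad
 \theta_{ij}=-(-1)^{\bar i\,p_{ij}}\vartheta_i\vartheta_j .
\]
Note that $\theta_{ji}=\theta_{i'j'}=(-1)^{p_{ij}}\theta_{ij}$. Equivalently, $\fosp(V)$ is the annihilator in $\gl(V)$ of
\[
 w=\sum_i\vartheta_i\,v_i\otimes v_{i'},
\]
since $E_{ij}\cdot w=\vartheta_j\bigl(v_i\otimes v_{j'}+(-1)^{\bar i\,\bar j}v_{j'}\otimes v_i\bigr)$.

The weights $\ve_i$ of the $v_i$ satisfy $\ve_{i'}=-\ve_i$ and $(\ve_i,\ve_j)=(-1)^{\bar i}(\delta_{ij}-\delta_{ij'})$. Put $d_i=(\ve_i,\ve_i)$ and $\gamma_{ij}=\ve_i-\ve_j$. The $\gamma_{ij}$ with $i<j$ lie in an open half-space.

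The type is $B$ if $N$ is odd. For even $N$, it is $C$ if $v_s$ is odd and $D$ if $v_s$ is even. The simple roots are $\alpha_r=\gamma_{ab}$ for $1\le r\le s$, where the \emph{simple pair} $(a,b)$ is $(r,r+1)$, except that it is $(s-1,s')$ for $r=s$ in type $D$. We call $\alpha_r$ \emph{long} if $b=a'$. This happens only for $r=s$ in type $C$. The Weyl vector $\rho$ satisfies $(\rho,\alpha_r)=\frac12(\alpha_r,\alpha_r)$. The subalgebras $\fn^+,\fn^-\subset\fosp(V)$ of strictly upper and strictly lower triangular matrices are generated by the $X_{ab}$ and by the $X_{ba}$, respectively, as $(a,b)$ runs over the simple pairs.

Let $Q$ be the root lattice. In all algebras below, parity is determined by the $Q$-degree through $\ve_i\mapsto\bar i$. Let $\tve_C$ be a new vector orthogonal to the $\ve_i$, with $(\tve_C,\tve_C)=1$. Put $\tve_i=\ve_i+\tve_C$ and $P=\sum_i\BZ\tve_i$. The form on $P$ is non-degenerate, and the relations among the generators of $P$ follow from $\tve_i+\tve_{i'}=\tve_j+\tve_{j'}$.

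\subsection{Drinfeld--Jimbo-type orthosymplectic quantum supergroups}\label{ssec:DJ}

We work over $\BK=\BC(q)$, with $q^{1/2}$ adjoined in type $B$ (see Remark~\ref{rem:field}), and put $\eta=q-q^{-1}$. For homogeneous $x,y$, set
\[
 \qb xy=xy-(-1)^{|x||y|}q^{(\deg x,\deg y)}yx,\qquad
 \qb xy'=yx-(-1)^{|x||y|}q^{-(\deg x,\deg y)}xy .
\]

The superalgebra $U$ has generators $e_r,f_r,k_\lambda$ ($1\le r\le s$, $\lambda\in P$) of degrees $\alpha_r,-\alpha_r,0$. Its relations are
\begin{gather}
 k_0=1,\qquad k_\lambda k_\mu=k_{\lambda+\mu},\qquad k_\lambda xk_{-\lambda}=q^{(\lambda,\deg x)}x,\label{eq:weight}\\
 [e_r,f_t]=\delta_{rt}\,\eta^{-1}(k_{\alpha_r}-k_{-\alpha_r}),\label{eq:ef}
\end{gather}
together with Yamane's Serre relations \cite[Proposition~10.4.1]{y}. Each of the latter is a homogeneous polynomial in the $e_r$ alone or in the $f_r$ alone. The $k_\lambda$ are group-like, and
\begin{equation}\label{eq:coproduct}
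 \Delta(e_r)=1\otimes e_r+e_r\otimes k_{-\alpha_r},\qquad
 \Delta(f_r)=k_{\alpha_r}\otimes f_r+f_r\otimes1 .
\end{equation}
This is the Hopf superalgebra $U_q(\fgosp(V))^{\mathcal F}$ of \cite{ht2}, with $k_{\tve_i}=q^{\tilde H_i}$ and $k_{\alpha_r}=q^{h_r}$.

\begin{Remark}
In type $B$, Yamane's list contains the relations of degree $\pm(\alpha_{s-1}+3\alpha_s)$ for either parity of $\alpha_s$; see \cite[Proposition~2.7]{chw}. In \cite[\S4.3]{ht2} they are displayed only for even $\alpha_s$. We read this as a misprint, because the non-degeneracy used there requires them in both cases.
\end{Remark}

Let $U^>$ and $U^<$ be the subalgebras generated by the $e_r$ and by the $f_r$. Adjoining the $k_\lambda$ gives $U^\ge$ and $U^\le$.

\begin{Theorem}[Yamane]\label{thm:yamane}\leavevmode
\begin{itemize}
\item[(a)] Multiplication $U^<\otimes\BK[P]\otimes U^>\to U$ is bijective, and the Serre relations are defining relations for $U^>$ and $U^<$.
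\item[(b)] There is a skew-pairing $(\cdot,\cdot)_{\DrJ}\colon U^\ge\times U^\le\to\BK$ of $Q$-degree zero with
\begin{equation}\label{eq:DJ-pairing}
 (e_r,f_t)_{\DrJ}=\delta_{rt}\,\eta^{-1},\qquad (k_\lambda,k_\mu)_{\DrJ}=q^{(\lambda,\mu)},
\end{equation}
and its restriction to $U^>\times U^<$ is non-degenerate.
\end{itemize}
\end{Theorem}

This is proved in \cite{y}. Its substance is that the Serre relations generate the radical of the standard form on the free superalgebra; see \cite[\S\S2.2--2.4]{chw} for this statement over rational functions. The pairing \eqref{eq:DJ-pairing} is the one denoted $(\cdot,\cdot)^{\mathcal F}_{\widetilde{\DrJ}}$ in \cite{ht2}.

By \eqref{eq:skew} and \eqref{eq:coproduct}, we have $(xk_\lambda,yk_\mu)_{\DrJ}=q^{(\lambda,\mu)}(x,y)_{\DrJ}$ for $x\in U^>$ and $y\in U^<$. Distinct characters of $P$ are linearly independent, so the pairing is non-degenerate on all of $U^\ge\times U^\le$.

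Finally, we recall the root vectors of \cite[\S5.1]{ht2} for $\gamma_{ij}$ with $i<j<i'$. Put $e_{\alpha_r}=e_r$ and $f_{\alpha_r}=f_r$. If $\gamma_{ij}$ is not simple, write $\gamma_{ij}=\gamma_{ih}+\alpha_r$ with $h=j-1$, except that $h=s-1$ when $j=s'$ in type $D$. Then
\begin{equation}\label{eq:root-vectors}
 e_{\gamma_{ij}}=\qb{e_{\gamma_{ih}}}{e_r},\qquad f_{\gamma_{ij}}=\qb{f_{\gamma_{ih}}}{f_r}' .
\end{equation}

\section{RLL-realization of extended orthosymplectic quantum supergroups}\label{sec:RLL}

\subsection{The $R$-matrix}

Define $R\in\BK\otimes\End(V)^{\otimes2}$ by
\begin{equation}\label{eq:R}
 qR=\sum_{i,j}q^{-(\ve_i,\ve_j)}E_{ii}\otimes E_{jj}
 -\eta\sum_{i<j}(-1)^{\bar j}E_{ij}\otimes\Bigl(E_{ji}+\theta_{ji}\,q^{(\rho,\gamma_{ij})+(d_j-d_i)/2}E_{i'j'}\Bigr).
\end{equation}
Up to a scalar, this is the $R$-matrix of $V$ computed in \cite[\S4, Remark~4.7]{ht1}. It satisfies
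\begin{equation}\label{eq:YBE}
 R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12}.
\end{equation}

We record some coefficients of \eqref{eq:R}. For $\lambda\in P$, let $D_\lambda=\sum_jq^{(\lambda,\tve_j)}E_{jj}$. Then $R$ commutes with $D_\lambda\otimes D_\lambda$, and the coefficient of $E_{ii}$ in either leg of $R$ is $D_{\tve_i}^{-1}$. For a simple pair $(a,b)$, the terms of $qR$ with $E_{ab}$ in the first leg sum to $-(-1)^{\bar b}\eta\,E_{ab}\otimes Y$. Those with $E_{ba}$ in the second leg sum to $-(-1)^{\bar b}\eta\,Z\otimes E_{ba}$. Here
\begin{equation}\label{eq:YZ}
\begin{aligned}
 Y&=E_{ba}+\theta_{ba}q^{d_b}E_{a'b'},& Z&=E_{ab}+\theta_{ab}q^{d_a}E_{b'a'}&&\text{if }b\ne a',\\
 Y&=(1+q^{-2})E_{ba},& Z&=(1+q^{-2})E_{ab}&&\text{if }b=a'.
\end{aligned}
\end{equation}
At $q=1$, these become $X_{ba}$ and $X_{ab}$. In type $D$ we have $\theta_{s's}=-1$ and $(\rho,\gamma_{ss'})=(\rho,\alpha_s-\alpha_{s-1})=0$. Hence $E_{ss'}$ does not occur in the first leg of $R$ in that type, nor $E_{s's}$ in the second.

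\subsection{The superalgebra $U(R)$}

The superalgebra $U(R)$ is generated by the entries of an upper triangular matrix $L^+$ and a lower triangular matrix $L^-$, where $L^\pm=\sum l^\pm_{ij}\otimes E_{ij}$ and $\deg l^\pm_{ij}=\gamma_{ij}$. The relations are $l^\pm_{ii}l^\mp_{ii}=1$ and
\begin{gather}
 RL^\pm_1L^\pm_2=L^\pm_2L^\pm_1R,\label{eq:RLL}\\
 RL^+_1L^-_2=L^-_2L^+_1R.\label{eq:mixed}
\end{gather}
The sign rule gives, for $L=L^\pm$,
\begin{equation}\label{eq:LL}
 L_1L_2=\sum(-1)^{p_{ij}p_{mn}}\,l_{ij}l_{mn}\otimes E_{ij}\otimes E_{mn},\qquad
 L_2L_1=\sum l_{mn}l_{ij}\otimes E_{ij}\otimes E_{mn}.
\end{equation}
The Hopf structure is given by $\Delta(l^\pm_{ij})=\sum_m(-1)^{p_{im}p_{mj}}l^\pm_{im}\otimes l^\pm_{mj}$ and $\epsilon(l^\pm_{ij})=\delta_{ij}$.

Let $B^\pm$ be the superbialgebra generated by the entries of $L^\pm$ and the inverses of its diagonal entries, subject only to \eqref{eq:RLL}. The images of $B^+$ and $B^-$ in $U(R)$ are the Borel subalgebras $U^\ge(R)$ and $U^\le(R)$.

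\subsection{Gauss decomposition}

Let $K^\pm$ be the diagonal part of $L^\pm$.

\begin{Lemma}\label{lem:cartan}
The matrix $R$ commutes with $K^\pm_1K^\pm_2$. There are group-like elements $k_\lambda\in B^\pm$ $(\lambda\in P)$ with $k_{\pm\tve_i}=l^\pm_{ii}$ that satisfy \eqref{eq:weight} for all homogeneous $x\in B^\pm$.
\end{Lemma}

\begin{proof}
In \eqref{eq:RLL}, take the coefficient of $E_{ii}$ in the first leg for the sign $+$, and in the second leg for the sign $-$. By triangularity, we get
\[
 (l^\pm_{ii})^{\pm1}L^\pm(l^\pm_{ii})^{\mp1}=D_{\tve_i}L^\pm D_{\tve_i}^{-1}.
\]
This is the conjugation rule in \eqref{eq:weight}. In particular, the $l^\pm_{ii}$ commute. The part of \eqref{eq:RLL} with coefficients of degree zero in $B^\pm$ is $RK^\pm_1K^\pm_2=K^\pm_1K^\pm_2R$. For $i<j\ne i'$, the coefficient of $E_{ij}\otimes E_{i'j'}$ in $R$ is nonzero, so $l^\pm_{ii}l^\pm_{i'i'}=l^\pm_{jj}l^\pm_{j'j'}$. These are the defining relations of $P$.
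\end{proof}

Write $L^+=K^+T^+$ and $L^-=T^-K^-$. Let $A^\pm\subset B^\pm$ be the subalgebra generated by the entries $t^\pm_{ij}$ of the unitriangular matrix $T^\pm$. Then $A^\pm$ and the $k_\lambda$ generate $B^\pm$. As in \cite{ht2}, define $\bfe_{ij}$ and $\bff_{ji}$ for $i<j$ by $t^+_{ij}=c^+_{ij}\bfe_{ij}$ and $t^-_{ji}=c^-_{ij}\bff_{ji}$, where
\begin{equation}\label{eq:c}
 c^+_{ij}=(-1)^{\bar i\,\bar j}q^{-d_i-(\rho,\gamma_{ij})}\eta,\qquad
 c^-_{ij}=-(-1)^{\bar i+\dots+\overline{j-1}}(-1)^{\bar i\,\bar j}q^{d_i+(\rho,\gamma_{ij})}\eta .
\end{equation}
If $(a,b)$ is the simple pair of $\alpha_r$, put
\begin{equation}\label{eq:chevalley}
 (\bfe_r,\bff_r)=
 \begin{cases}
 \bigl((1+q^2)^{-1}\bfe_{ab},\ q\,\bff_{ba}\bigr)&\text{if $\alpha_r$ is long},\\
 (\bfe_{ab},\ \bff_{ba})&\text{otherwise}.
 \end{cases}
\end{equation}

\subsection{The skew-pairing}

We write $\sigma(x,L^-)=\sum\sigma(x,l^-_{ij})E_{ij}$, and define $\sigma(L^+,y)$ in the same way.

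\begin{Proposition}\label{prop:pairing}
There is a unique skew-pairing $\sigma\colon B^+\times B^-\to\BK$ with
\begin{equation}\label{eq:sigma}
 \sum(-1)^{p_{ij}p_{mn}}\sigma(l^+_{ij},l^-_{mn})\,E_{ij}\otimes E_{mn}=R.
\end{equation}
It has $Q$-degree zero, and
\begin{equation}\label{eq:sigma-k}
 \sigma(k_\lambda,L^-)=D_\lambda^{-1},\qquad\sigma(L^+,k_\lambda)=D_\lambda,\qquad\sigma(k_\lambda,k_\mu)=q^{(\lambda,\mu)}.
\end{equation}
\end{Proposition}

\begin{proof}
Formulas \eqref{eq:skew} and \eqref{eq:sigma} force \eqref{eq:sigma-k}, which gives uniqueness. Let $C^\pm$ be the supercoalgebra whose basis consists of the symbols $l^\pm_{ij}$ and the group-like symbols $k_{\mp\tve_i}=(l^\pm_{ii})^{-1}$. Formulas \eqref{eq:sigma} and \eqref{eq:sigma-k} define a form of degree zero on $C^+\times C^-$, and hence a skew-pairing of the tensor algebras.

The relations of $B^\pm$ generate a biideal, so it suffices to check that they are orthogonal to $C^\mp$. Pairing \eqref{eq:RLL} with $L^\mp$ gives \eqref{eq:YBE}. Pairing it with $(l^\mp_{ii})^{-1}$ gives the commutation of $R$ with $D_{\tve_i}\otimes D_{\tve_i}$. The relations that make $(l^\pm_{ii})^{-1}$ inverse to $l^\pm_{ii}$ are orthogonal to $C^\mp$ by \eqref{eq:sigma-k}.
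\end{proof}

\section{The classical limit}\label{sec:limit}

Let $\CO\subset\BK$ be the ring of functions regular at $q=1$ (at $q^{1/2}=1$ in type $B$). It is a discrete valuation ring with uniformizer $\eta$ and residue field $\BC$.

\subsection{The upper bound}

\begin{Proposition}\label{prop:upper}
For every $\mu\in Q$, we have $\dim_\BK A^\pm_\mu\le\dim_\BC U(\fn^\pm)_\mu$.
\end{Proposition}

\begin{proof}
Fix a sign and drop it from the notation. Let $\Lambda\subset A$ be the $\CO$-subalgebra generated by the $t_{ij}$. There are finitely many monomials of each degree in the off-diagonal $t_{ij}$. Thus $\Lambda_\mu$ is finitely generated and torsion-free, and hence free. For $\bar\Lambda=\Lambda/\eta\Lambda$, it follows that
\[
 \dim_\BK A_\mu=\dim_\BC\bar\Lambda_\mu .
\]

Put $M=(K_1K_2)^{-1}L_1L_2$ for the sign $+$, and $M=L_1L_2(K_1K_2)^{-1}$ for the sign $-$. By Lemma~\ref{lem:cartan}, each entry of $M$ is a power of $q$ times the same entry of $T_1T_2$, and \eqref{eq:RLL} becomes
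\begin{equation}\label{eq:RM}
 RM=M_{21}R .
\end{equation}
Since $R\equiv1$ modulo $\eta$, we obtain $T_1T_2=T_2T_1$ over $\bar\Lambda$. By \eqref{eq:LL}, the algebra $\bar\Lambda$ is supercommutative.

Next, \eqref{eq:RM} and its flip $R_{21}M_{21}=MR_{21}$ show that $M$ commutes with $R_{21}R$. It therefore commutes with $\eta^{-1}(1-q^2R_{21}R)$, whose entries lie in $\CO$. Let $\Omega$ be the value of this matrix at $q=1$. Then $T_1T_2$ commutes with $\Omega$ over $\bar\Lambda$. By \eqref{eq:R}, we have $qR\equiv1-\eta\,\mathsf r$ modulo $\eta^2$, where
\[
 \mathsf r=\frac12\sum_i(-1)^{\bar i}E_{ii}\otimes X_{ii}+\sum_{i<j}(-1)^{\bar j}E_{ij}\otimes X_{ji}.
\]
Therefore $\Omega=\mathsf r+\mathsf r_{21}=\tau-\Pi$, with
\[
 \tau=\sum_{i,j}(-1)^{\bar j}E_{ij}\otimes E_{ji},\qquad
 \Pi=\sum_{i,j}(-1)^{\bar i\,\bar j}\vartheta_i\vartheta_j\,E_{ij}\otimes E_{i'j'} .
\]
Here $\tau$ is the graded flip of $V\otimes V$. The image of $\Pi$ is $\BC w$, since $\Pi(v_j\otimes v_m)=\delta_{mj'}(-1)^{\bar j}\vartheta_j\,w$.

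Let $\fm=\bigoplus_{\nu\ne0}\bar\Lambda_\nu$ and $W=\fm/\fm^2$. To a linear functional $\phi$ on $W_\nu$, extended by zero in the other degrees, attach the strictly triangular matrix
\[
 X=\sum_{i\ne j}\phi(t_{ij})E_{ij}
\]
of weight $\nu$. It determines $\phi$, because the off-diagonal $t_{ij}$ span $W$. Modulo $\fm^2$ we have $T_1T_2=1+(T-1)_1+(T-1)_2$, so $X\otimes1+1\otimes X$ commutes with $\Omega$. It also commutes with $\tau$, and hence with $\Pi$. Thus it preserves $\BC w$, and, being nilpotent, it kills $w$. We conclude that $X\in\fn_\nu$, so $\dim W_\nu\le\dim\fn_\nu$.

The algebra $\bar\Lambda$ is supercommutative, has $\bar\Lambda_0=\BC$, and its other degrees lie in an open half-space. It is therefore a quotient of the supersymmetric algebra $S(W)$. By the classical PBW theorem,
\[
 \dim\bar\Lambda_\mu\le\dim S(W)_\mu\le\dim S(\fn)_\mu=\dim U(\fn)_\mu.\qedhere
\]
\end{proof}

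In type $D$, the weight $\gamma_{ss'}=\alpha_s-\alpha_{s-1}$ is not a sum of simple roots. The proposition thus gives
\begin{equation}\label{eq:D-vanishing}
 l^+_{ss'}=l^-_{s's}=0\qquad\text{in type }D.
\end{equation}

\subsection{Chevalley generators}

\begin{Lemma}\label{lem:generators}
The elements $\bfe_r,\bff_r$ have the coproducts \eqref{eq:coproduct}, and $\sigma(\bfe_r,\bff_t)=\delta_{rt}\,\eta^{-1}$.
\end{Lemma}

\begin{proof}
Let $(a,b)$ be the simple pair of $\alpha_r$. In view of \eqref{eq:D-vanishing},
\[
 \Delta(l^+_{ab})=l^+_{aa}\otimes l^+_{ab}+l^+_{ab}\otimes l^+_{bb},\qquad
 \Delta(l^-_{ba})=l^-_{bb}\otimes l^-_{ba}+l^-_{ba}\otimes l^-_{aa},
\]
which gives \eqref{eq:coproduct}. For $r\ne t$, the pairing vanishes by degree. By \eqref{eq:skew}, \eqref{eq:sigma}, and \eqref{eq:sigma-k},
\[
 \sigma(t^+_{ab},t^-_{ba})=q^{-(\tve_a,\alpha_r)}\sigma(l^+_{ab},t^-_{ba})
 =q^{(\tve_a,\tve_b)}\sigma(l^+_{ab},l^-_{ba})
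 =-(-1)^{\bar a}\eta\,q^{(\ve_a,\ve_b)}Y_{ba}.
\]
The factor $q^{(\ve_a,\ve_b)}Y_{ba}$ is $q+q^{-1}$ if $\alpha_r$ is long, and $1$ otherwise. Since $c^+_{ab}c^-_{ab}=-(-1)^{\bar a}\eta^2$, the claim follows from \eqref{eq:chevalley}.
\end{proof}

\subsection{The lower bound}

We first recall why $U(\fn^\pm)$ acts faithfully on $\bigoplus_{n\ge0}V^{\otimes n}$. Let $u\ne0$ have degree $n$ in the PBW filtration. Project its image in $\End(V)^{\otimes n}$ to $(\End(V)/\BC\cdot1)^{\otimes n}$. Only the terms with one element of $\fn^\pm$ in each tensor factor survive. The result is the supersymmetrization of the symbol of $u$, which is nonzero because $\fn^\pm$ embeds in $\End(V)/\BC\cdot1$.

\begin{Proposition}\label{prop:lower}\leavevmode
\begin{itemize}
\item[(a)] The $\bfe_r$ generate $A^+$, and the $\bff_r$ generate $A^-$.
\item[(b)] No nonzero element of $A^\pm$ is orthogonal to $B^\mp$.
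\end{itemize}
\end{Proposition}

\begin{proof}
By \eqref{eq:skew}, the map $\pi(x)=\sigma(x,L^-)$ is a representation of $B^+$ on $\BK\otimes V$. Let $\pi_n$ be its $n$-th tensor power. Up to sign, the entries of $\pi_n(x)$ are the pairings of $x$ with products of $n$ entries of $L^-$. So every $\pi_n$ kills the elements orthogonal to $B^-$.

We have $\pi(k_\lambda)=D_\lambda^{-1}$, and $\pi(l^+_{ab})=\pm q^{-1}\eta Y$ for the simple pair $(a,b)$ of $\alpha_r$. Hence $\pi(\bfe_r)$ has entries in $\CO$, and its value $y_r$ at $q=1$ is a nonzero multiple of $X_{ba}$. By Lemma~\ref{lem:generators}, $\pi_n(\bfe_r)$ also has entries in $\CO$, and it specializes to the usual action of $y_r$ on $V^{\otimes n}$.

Fix $\mu$, and let $d=\dim U(\fn^+)_\mu=\dim U(\fn^-)_{-\mu}$. The $y_r$ generate $\fn^-$, so we can choose $d$ words in them that form a basis of $U(\fn^-)_{-\mu}$. Let $x_1,\dots,x_d\in A^+_\mu$ be the same words in the $\bfe_r$. By faithfulness, their images under $\bigoplus_n\pi_n$ are linearly independent at $q=1$. These images are therefore linearly independent over $\BK$.

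By Proposition~\ref{prop:upper}, the elements $x_1,\dots,x_d$ form a basis of $A^+_\mu$, and $\bigoplus_n\pi_n$ is injective on $A^+_\mu$. As $\sigma$ has degree zero, this proves (a) and (b) for $A^+$.

For $A^-$, use the superalgebra anti-homomorphism $y\mapsto\sigma(L^+,y)$. It sends $k_\lambda$ to $D_\lambda$ and $l^-_{ba}$ to $\pm q^{-1}\eta Z$, so the image of $\bff_r$ specializes to a nonzero multiple of $X_{ab}$. The same argument applies, with $\fn^+$ and $\fn^-$ exchanged and the words reversed.
\end{proof}

\section{Homomorphism theorem}\label{sec:main}

\subsection{The orthosymplectic case}

For $1\le j\le s$, put $\Theta_j=\prod_{h=j}^{N-s-1}\theta_{h,h+1}$. Written as in \cite{ht2}, this sign is
\[
 \Theta_j=\prod_{h=j}^{s}\Bigl(-(-1)^{\bar h(\bar h+\overline{h+1})}\Bigr)\cdot
 \begin{cases}
 \vartheta_j\vartheta_{s+1}&\text{in type }B,\\
 -\vartheta_j\vartheta_s&\text{in types }C,D.
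 \end{cases}
\]
Let $\kappa=q+q^{-1}$ in type $C$, and $\kappa=1$ in types $B$ and $D$.

\begin{Theorem}[{\cite[\S5.4]{ht2}}]\label{thm:main}\leavevmode
\begin{itemize}
\item[(a)] There is an isomorphism of $Q$-graded Hopf superalgebras $\xi\colon U\to U(R)$ with
\[
 \xi(e_r)=\bfe_r,\qquad\xi(f_r)=\bff_r,\qquad\xi(k_{\pm\tve_i})=l^\pm_{ii}.
\]
\item[(b)] On root vectors, it is given by
\begin{align*}
 \xi(e_{\ve_i-\ve_j})&=\bfe_{ij},&\xi(f_{\ve_i-\ve_j})&=\bff_{ji}&&(1\le i<j\le N-s),\\
 \xi(e_{\ve_i+\ve_j})&=\Theta_j\,\bfe_{ij'},&\xi(f_{\ve_i+\ve_j})&=\kappa\,\Theta_j\,\bff_{j'i}&&(1\le i<j\le s).
\end{align*}
\item[(c)] Formula \eqref{eq:sigma} defines a skew-pairing $(\cdot,\cdot)_R$ of $U^\ge(R)$ with $U^\le(R)$, and
\[
 (\xi(x),\xi(y))_R=(x,y)_{\DrJ}\qquad\text{for all }x\in U^\ge,\ y\in U^\le .
\]
\end{itemize}
\end{Theorem}

\begin{Remark}\label{rem:field}
The square root of $q$ in type $B$ is needed only because it occurs in the normalization \eqref{eq:c}. Both $U$ and $U(R)$ are defined over $\BC(q)$. So is the composition of $\xi$ with the Hopf automorphism that multiplies $e_s$ by $q^{1/2}$ and $f_s$ by $q^{-1/2}$. Hence the two $\BC(q)$-forms are isomorphic as well.
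\end{Remark}

\begin{proof}[Proof of parts (a) and (c)]
We first identify the Borel halves. Let $\widetilde U^\ge$ and $\widetilde U^\le$ be the superbialgebras generated by $\{e_r,k_\lambda\}$ and by $\{f_r,k_\lambda\}$, subject only to \eqref{eq:weight}. Pull $(\cdot,\cdot)_{\DrJ}$ back to them. By Lemmas~\ref{lem:cartan} and~\ref{lem:generators}, the assignments $e_r\mapsto\bfe_r$, $f_r\mapsto\bff_r$, $k_\lambda\mapsto k_\lambda$ define graded superbialgebra morphisms
\[
 \widetilde U^\ge\to B^+,\qquad\widetilde U^\le\to B^-.
\]
They preserve the pairings on generators, and hence everywhere. They are surjective by Proposition~\ref{prop:lower}(a).

A Serre polynomial is zero in $U$, so it is orthogonal to the opposite half. By surjectivity, its image is an element of $A^\pm$ orthogonal to $B^\mp$. This image is zero by Proposition~\ref{prop:lower}(b). By Theorem~\ref{thm:yamane}(a), the two morphisms therefore descend to surjections
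\begin{equation}\label{eq:halves}
 U^\ge\to B^+,\qquad U^\le\to B^-.
\end{equation}
These preserve the pairings, and $(\cdot,\cdot)_{\DrJ}$ is non-degenerate, so they are isomorphisms.

We now join the halves. Consider pairs of morphisms $\iota^\pm$ from $B^\pm$ to a superalgebra $\mathcal E$ that agree on all $k_\lambda$. A morphism $U(R)\to\mathcal E$ is the same as such a pair satisfying \eqref{eq:mixed}. By \eqref{eq:halves}, a morphism $U\to\mathcal E$ is the same as such a pair satisfying \eqref{eq:ef}. We claim that each of these two conditions is equivalent to the cross relation \eqref{eq:cross} on $B^+\otimes B^-$.

We evaluate \eqref{eq:cross} on generators, omitting $\iota^\pm$ from the notation.
\begin{itemize}
\item If one argument is $k_\lambda$, it is the conjugation rule in \eqref{eq:weight}, which already holds in $B^\pm$.
\item On the entries of $L^+$ and $L^-$, it is \eqref{eq:mixed}, by \eqref{eq:sigma}.
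\item On $\bfe_r\otimes\bff_t$, it reads
\[
 \bfe_r\bff_t+\sigma(\bfe_r,\bff_t)\,k_{-\alpha_r}
 =(-1)^{|\bfe_r||\bff_t|}\bff_t\bfe_r+\sigma(\bfe_r,\bff_t)\,k_{\alpha_t},
\]
which is \eqref{eq:ef}, by Lemma~\ref{lem:generators}.
\end{itemize}
The claim follows from Lemma~\ref{lem:cross}. Apply it once to the subcoalgebras spanned by the $k_\lambda$ and the entries of $L^\pm$, and once to those spanned by the $k_\lambda$ and the $\bfe_r$, respectively the $\bff_r$.

Thus \eqref{eq:halves} extends to a superalgebra isomorphism $\xi\colon U\to U(R)$. It respects degrees and coproducts on generators, which proves (a). Since $U^\ge$ and $U^\le$ are subalgebras of $U$, the maps $B^\pm\to U(R)$ are injective. So $\sigma$ is a pairing of $U^\ge(R)$ with $U^\le(R)$, and (c) follows.
\end{proof}

\subsection{Images of root vectors}

Part (b) requires one matrix coefficient of each relation \eqref{eq:RLL}.

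\begin{Lemma}\label{lem:bracket}
Let $(a,b)$ be the simple pair of $\alpha_r$, and let $i<a$. Put $\kappa_r=q+q^{-1}$ if $\alpha_r$ is long, and $\kappa_r=1$ otherwise. Then
\begin{align}
 \qb{\bfe_{ia}}{\bfe_r}&=\bfe_{ib},&\qb{\bff_{ai}}{\bff_r}'&=\kappa_r\,\bff_{bi},\label{eq:up}\\
 \qb{\bfe_{ib'}}{\bfe_r}&=\theta_{ab}\,\bfe_{ia'},&\qb{\bff_{b'i}}{\bff_r}'&=\theta_{ab}\,\bff_{a'i}\qquad\text{if }b\ne a'.\label{eq:down}
\end{align}
\end{Lemma}

\begin{proof}
Let $(j,m)$ be $(a,b)$ or $(b',a')$. Put $p=p_{ab}$ and $\zeta=(-1)^{\bar b+p\,p_{im}}$. Since $i\notin\{a,b,a',b'\}$, the weight $\ve_i$ is orthogonal to $\ve_a$ and $\ve_b$, and the $i$-th rows and columns of $Y$ and $Z$ vanish.

In \eqref{eq:RLL}, take the coefficient of $E_{ab}\otimes E_{ij}$ for the sign $+$, and of $E_{ji}\otimes E_{ba}$ for the sign $-$. When $(a,b)=(s-1,s')$ in type $D$, the intermediate index $s$ contributes nothing, by \eqref{eq:D-vanishing} and the observation after \eqref{eq:YZ}. Using \eqref{eq:LL}, we obtain
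\begin{align*}
 q^{-(\ve_b,\ve_j)}l^+_{ij}l^+_{ab}-(-1)^{p\,p_{ij}}l^+_{ab}l^+_{ij}&=\zeta\eta\,Y_{mj}\,l^+_{im}l^+_{aa},\\
 l^-_{ba}l^-_{ji}-(-1)^{p\,p_{ij}}q^{-(\ve_b,\ve_j)}l^-_{ji}l^-_{ba}&=-\zeta\eta\,Z_{jm}\,l^-_{mi}l^-_{aa}.
\end{align*}
Cancel $l^+_{ii}l^+_{aa}$ on the left and $l^-_{ii}l^-_{aa}$ on the right, respectively, by means of Lemma~\ref{lem:cartan}:
\[
 \qb{t^+_{ij}}{t^+_{ab}}=\zeta\eta\,q^{(\ve_a,\ve_m)-(\alpha_r,\ve_j)}Y_{mj}\,t^+_{im},\qquad
 \qb{t^-_{ji}}{t^-_{ba}}'=-\zeta\eta\,q^{(\ve_a,\ve_j)}Z_{jm}\,t^-_{mi}.
\]
By \eqref{eq:c}, we have $c^+_{ij}c^+_{ab}/c^+_{im}=(-1)^{p_{bm}}\zeta\eta\,q^{-d_a}$ and $c^-_{ij}c^-_{ab}/c^-_{im}=-\zeta\eta\,q^{d_a}$. Therefore
\[
 \qb{\bfe_{ij}}{\bfe_{ab}}=(-1)^{p_{bm}}q^{d_a+(\ve_a,\ve_m)-(\alpha_r,\ve_j)}Y_{mj}\,\bfe_{im},\qquad
 \qb{\bff_{ji}}{\bff_{ba}}'=q^{(\ve_a,\ve_j)-d_a}Z_{jm}\,\bff_{mi}.
\]
Now substitute \eqref{eq:YZ}. If $b\ne a'$, both scalars are $1$ for $(j,m)=(a,b)$, and both are $\theta_{ab}$ for $(j,m)=(b',a')$. If $b=a'$, they are $1+q^2$ and $1+q^{-2}$. It remains to apply \eqref{eq:chevalley}.
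\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Fix $i$ and follow the recursion \eqref{eq:root-vectors}. Formula \eqref{eq:up} gives the first line of (b). In types $C$ and $D$, it also gives the second line for $j=s$, where $\Theta_s=1$; for $i=s-1$ in type $D$, that case holds by definition. The remaining steps bracket with the generators of index $h=N-s-1,\dots,j$, in this order. By \eqref{eq:down}, each contributes the factor $\theta_{h,h+1}$.
\end{proof}

\subsection{The general linear case}

Now let $V$ have an arbitrary parity sequence. Take linearly independent weights $\tve_i=\ve_i$ with $(\ve_i,\ve_j)=(-1)^{\bar i}\delta_{ij}$, and the simple pairs $(r,r+1)$ for $1\le r<N$, none of them long. Let $R$ be the right-hand side of \eqref{eq:R} with the terms containing $\theta_{ji}$ omitted, so that $Y=E_{ba}$ and $Z=E_{ab}$. Equation \eqref{eq:YBE} and Theorem~\ref{thm:yamane} hold in this setting too, by \cite[Appendix~A]{ht1} and \cite{y}.

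The proofs above apply with two omissions. The lattice $P$ has no relations to check in Lemma~\ref{lem:cartan}. The matrix $\Omega$ is not needed in Proposition~\ref{prop:upper}, because $\fn^\pm$ now consists of all strictly triangular matrices. We obtain parts (a) and (c) of Theorem~\ref{thm:main} for $U_q(\gl(V))^{\mathcal F}$, while \eqref{eq:up} gives $\xi(e_{\gamma_{ij}})=\bfe_{ij}$ and $\xi(f_{\gamma_{ij}})=\bff_{ji}$ for all $i<j$. This is the theorem of \cite[\S3.7]{ht2}.

\begin{thebibliography}{99}

\bibitem{chw}
S.~Clark, D.~Hill, W.~Wang, \emph{Quantum shuffles and quantum supergroups of basic type}, Quantum Topol. \textbf{7} (2016), 553--638, arXiv:1310.7523.

\bibitem{dp}
C.~De Concini, C.~Procesi, \emph{Quantum groups}, in: $D$-modules, representation theory, and quantum groups, Lecture Notes in Math. \textbf{1565}, Springer, 1993, 31--140.

\bibitem{df}
J.~Ding, I.~Frenkel, \emph{Isomorphism of two realizations of quantum affine algebra $U_q(\widehat{\gl(n)})$}, Comm. Math. Phys. \textbf{156} (1993), 277--300.

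\bibitem{frt}
L.~Faddeev, N.~Reshetikhin, L.~Takhtajan, \emph{Quantization of Lie groups and Lie algebras}, Leningrad Math. J. \textbf{1} (1990), 193--225.

\bibitem{grw}
S.~Gautam, M.~Rupert, C.~Wendlandt, \emph{The $R$-matrix formalism for quantized enveloping algebras}, arXiv:2210.06770.

\bibitem{gav}
F.~Gavarini, \emph{Presentation by Borel subalgebras and Chevalley generators for quantum enveloping algebras}, Proc. Edinb. Math. Soc. \textbf{49} (2006), 291--308, arXiv:math/0403346.

\bibitem{ht1}
K.~Hong, A.~Tsymbaliuk, \emph{Orthosymplectic $R$-matrices}, Lett. Math. Phys. \textbf{116} (2026), 55, arXiv:2408.16720.

\bibitem{ht2}
K.~Hong, A.~Tsymbaliuk, \emph{Orthosymplectic quantum groups revisited}, SIGMA \textbf{22} (2026), 105, arXiv:2604.21785.

\bibitem{maj}
S.~Majid, \emph{Foundations of quantum group theory}, Cambridge University Press, 1995.

\bibitem{rw}
M.~Rupert, C.~Wendlandt, \emph{The $R$-matrix presentation for the rational form of a quantized enveloping algebra}, arXiv:2306.09971.

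\bibitem{y}
H.~Yamane, \emph{Quantized enveloping algebras associated with simple Lie superalgebras and their universal $R$-matrices}, Publ. Res. Inst. Math. Sci. \textbf{30} (1994), 15--87.

\end{thebibliography}

\end{document}
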